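\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\vol}{\mathrm{Vol}\,}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\widetilde{\mathcal{V}}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A gap theorem for the Ricci flow along finitely many $\cL$-geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yokota proved that an ancient Ricci flow is Euclidean if its asymptotic reduced volume is close to $1$. For flows with bounded curvature on compact time intervals, we show that it is enough to test the integrand of the reduced volume along finitely many $\cL$-geodesics from one point. No volume or non-collapsing hypothesis is needed. We also show that the threshold $1-\e_n$ can be lowered to any number above $1/2$, provided that the integrand is almost Euclidean on a fixed proportion of the geodesics, however small. The constant $1/2$ is optimal in every dimension $n\ge4$.
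\end{abstract}

\section{Introduction}

Let $g(\tau)$, $\tau\in[0,T)$, be a solution of the backward Ricci flow equation
\begin{equation}
\frac{\partial}{\partial\tau}g=2\,\Ric
\end{equation}
on a connected manifold $M$ of dimension $n\ge2$. In this paper, a {\it flow} is such a solution which is complete and has bounded curvature on each compact time interval. It is {\it ancient} if $T=\infty$. The static Euclidean space is called the {\it Gaussian soliton}.

Fix $p\in M$ and identify $T_pM$ with $\R^n$ by any linear isometry for $g(0)$. Perelman~\cite{P} found a quantity that is non-increasing along each $\cL$-geodesic $\gamma_V$, $V\in\R^n$, issuing from $(p,0)$. Let $j(V)\in[0,1]$ be the ratio of its final value to its initial value, with $j(V)=0$ if $\gamma_V$ ceases to minimize (see Section~2). The asymptotic reduced volume of an ancient flow is the mean value
\begin{equation}\label{mean}
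\cV(g)=\int_{\R^n}j\,dm,\qquad dm:=\pi^{-n/2}e^{-|V|^2}dV .
\end{equation}
Yokota's gap theorem \cite[Theorem 1.1]{Y} says that $\cV(g)>1-\e_n$ holds only for the Gaussian soliton. His hypothesis amounts to asking that
\[
G(\e):=\{V\in\R^n;\ j(V)>1-\e\}
\]
have almost full measure for a small $\e$. Our main theorem asks only for finitely many elements of this set.

\begin{thm}\label{main}
For each $n\ge2$ there exist a finite set $F\subset\R^n$ and $\e>0$ with the following property. Let $(M^n,g(\tau))$ be an ancient flow and $p\in M$. If every point of $F$ lies within distance $\e$ of $G(\e)$, in particular if $j>1-\e$ on $F$, then $(M,g(\tau))$ is the Gaussian soliton.
\end{thm}

The set $F$ can be found inside any {\it admissible} set. By this we mean a subset of $\R^n$ that meets every non-empty open cone with vertex $0$ and is Zariski dense, i.e., not contained in the zero set of a non-zero polynomial. Examples are $\mathbb Z^n$ and all balls centered at $0$. Since $m(\R^n\setminus G(\e))\le(1-\cV(g))/\e$, Theorem~\ref{main} implies Yokota's theorem (see Remark~\ref{curv} for his weaker curvature assumption). Note that $\cV(g)$ is not even assumed to be positive.

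The next theorem shows how far the numerical threshold can be lowered. Let $\Omega\subset\R^n$ be the set of $V$ for which $\gamma_V$ minimizes for all time. A {\it half-space} is a set $\{V;\langle V,a\rangle>0\}$ with $a\ne0$.

\begin{thm}\label{half}
For $n\ge2$ and $\delta>0$ there exists $\e>0$ such that an $n$-dimensional ancient flow is the Gaussian soliton if, for some base point,
\begin{enumerate}
\item[$(a)$] $m(G(\e))\ge\delta$, and
\item[$(b)$] $\cV(g)\ge\frac12+\delta$, or more generally $m(\Omega\cap H)\ge\delta$ for every half-space $H$.
\end{enumerate}
In particular, $m(G(\e))\ge\frac12+\delta$ is sufficient.
\end{thm}

Neither condition can be dropped when $n\ge4$. The round sphere has $\cV\ge2/e$. On the other hand, for every $\e>0$ there is a non-flat ancient flow with $\cV=\frac12$ and $m(G(\e))>\frac12-\e$ (Proposition~\ref{EH}). As a consequence we can say exactly to which sets of directions Yokota's theorem can be localized.

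\begin{cor}\label{iff}
Let $n\ge4$ and let $A\subset\R^n$ be measurable with $m(A)>0$. The following are equivalent.
\begin{enumerate}
\item[$(1)$] There is $\e>0$ such that the Gaussian soliton is the only ancient flow for which $\int_Aj\,dm>(1-\e)m(A)$ can hold.
\item[$(2)$] $A$ meets every half-space in a set of positive measure.
\end{enumerate}
\end{cor}

In low dimensions, a single geodesic can replace condition $(a)$. The corresponding statement is false for every $n\ge5$.

\begin{thm}\label{four}
For $\delta>0$ there exists $\e>0$ such that an ancient flow of dimension $n\le4$ is the Gaussian soliton if $\cV(g)\ge\frac12+\delta$ and $j(V)>1-\e$ for one vector $V$ with $|V|\le\e$.
\end{thm}

Yokota's theorem generalizes Anderson's gap lemma \cite[Lemma 3.1]{A} for Ricci-flat manifolds. That lemma has a finite version too, which needs no curvature bound.

\begin{cor}\label{anderson}
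For each $n$ there exist $\e>0$ and unit vectors $v_1,\dots,v_N\in\R^n$ with the following property. Let $(M^n,g,p)$ be complete and Ricci-flat. If each geodesic $\exp_p(tv_k)$, $t\ge0$, is a ray along which $\det d\exp_p>1-\e$, then $M$ is isometric to $\R^n$.
\end{cor}

Our method also shows that, above the threshold $1/2$, a finite jet of the curvature at one point controls a whole parabolic neighborhood.

\begin{thm}\label{jet}
For $n\ge2$ and $\delta>0$ there exist $d\in\mathbb N$ and $\e>0$ such that the following holds on every $n$-dimensional ancient flow with $\cV(g)\ge\frac12+\delta$. If $r>0$ and
\[
|\nabla^k\Rm|(p,0)\le\e r^{-2-k}\quad\text{for }0\le k\le d,
\]
then $|\Rm|\le r^{-2}$ on $B_{g(0)}(p,r)\times[0,r^2]$.
\end{thm}

Lastly, consider a gradient shrinking Ricci soliton $(M,g,f)$, normalized by $\Ric+\Hess f=\frac12g$ and $R+|\nabla f|^2=f$.

\begin{cor}\label{shrinker}
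For $n\ge2$ and $\delta>0$ there exist $d$ and $\e>0$ with the following property. Let $(M^n,g,f)$ be a complete gradient shrinking Ricci soliton with bounded curvature and $\int_M(4\pi)^{-n/2}e^{-f}d\mu_g\ge\frac12+\delta$. If $|\nabla^k\Rm|\le\e$ for $0\le k\le d$ at a critical point of $f$, then it is the Gaussian soliton.
\end{cor}

Many relatives of Yokota's theorem are known. There are gap and $\e$-regularity theorems for the entropy, due to Hein--Naber~\cite{HN}, Zhang~\cite{Z} and Bamler~\cite{B1}, and an $\e$-regularity theorem for the reduced volume, due to Cheng--Zhang~\cite{ChZ}. Wang--Zhang~\cite{WZ} treat the asymptotic volume ratio. Closest in spirit to ours are the local gap theorems for shrinkers of Chan--Ma--Zhang~\cite{CMZ} and Chan--Zhang~\cite{CZ}. In these results an integral quantity is almost Euclidean, or a curvature is small on a ball. The threshold $1/2$ is known for Ricci-flat four-manifolds (\cite{CN}, \cite[Proposition 3.7]{HM}), and Theorem~\ref{four} uses this fact.

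We argue by contradiction at the first scale where the flow departs from $\R^n$ by a definite amount, and we rely on Bamler's structure theory~\cite{B3}. The geodesics with $j$ close to $1$ force the curvature of the limit to vanish to infinite order at the base point. The limit is then a quotient of $\R^n$ by a non-trivial discrete group. In such a quotient, the minimizing rays from a regular point miss a half-space.

Section~2 studies the equality case of Perelman's monotonicity along single geodesics. Section~3 contains the facts on limits that we need. Theorems~\ref{main}, \ref{half}, \ref{four}, \ref{jet} and Corollary~\ref{iff} are proved in Section~4, and the other corollaries in Section~5. Section~6 discusses what remains open, and the appendix contains a computation.

\section{Comparison geometry along an $\cL$-geodesic}

\subsection{Definition of the ratio $j$}

We recall some notions from \cite[Section 7]{P}; see also \cite[Section 2]{Y}. In the parameter $s=\sqrt\tau$, the $\cL$-length of a curve is
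\[
\cL(\gamma)=\int_0^{\bar s}\Bigl(\frac12|\gamma'|_{g(s^2)}^2+2s^2R\Bigr)ds,
\]
where $'=d/ds$ and $R$ is the scalar curvature. The $\cL$-geodesic $\gamma_V$ solves
\begin{equation}\label{geod}
\nabla_{\gamma'}\gamma'=2s^2\nabla R-4s\,\Ric(\gamma'),\qquad\gamma(0)=p,\quad\gamma'(0)=2V .
\end{equation}
Let $E_s(V)$ be its position at time $\tau=s^2$, and let $J(V,\tau)$ be the Jacobian of $E_s:\R^n\to(M,g(\tau))$ at $V$. Put
\begin{equation}\label{jhat}
\hat\jmath(V,\tau):=(4\tau)^{-n/2}\exp\Bigl(|V|^2-\frac{\cL(\gamma_V|_{[0,s]})}{2s}\Bigr)J(V,\tau).
\end{equation}
We define $j(V,\tau):=\hat\jmath(V,\tau)$ if $\gamma_V$ minimizes $\cL$ beyond time $\tau$, and $j(V,\tau):=0$ otherwise. The reduced distance $\ell(q,\tau)$ is the infimum of $\cL/2\sqrt\tau$ over all curves from $(p,0)$ to $(q,\tau)$.

By Perelman's monotonicity (see \cite[Theorem 2.1]{Y}), $j(V,\tau)$ is non-increasing in $\tau$ and tends to $1$ as $\tau\to0$. The reduced volume at time $\tau$ equals $\int j(\cdot,\tau)\,dm$. For finite or infinite $T$ we set $j(V):=\lim_{\tau\to T}j(V,\tau)$ and define $G(\e)$ and $\Omega$ as before. The function $j$ vanishes outside $\Omega$. Hence, for an ancient flow,
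\begin{equation}\label{OmegaH}
m(\Omega\cap H)\ge\cV(g)-\tfrac12\quad\text{for every half-space }H.
\end{equation}
Viewed on $\R^n$, both $j$ and $\Omega$ are invariant under parabolic rescaling.

\subsection{The equality case}

For given $V$ and small $\tau$, formula (\ref{jhat}) makes sense on an incomplete solution as well.

\begin{lem}\label{taylor}
Let $g(\tau)$ be a smooth backward Ricci flow on a neighborhood of $(p,0)$ in $M\times[0,\infty)$. Let $A$ be the set of $V\in\R^n$ such that $\hat\jmath(V,\tau)=1$ for all sufficiently small $\tau>0$.
\begin{enumerate}
\item[$(1)$] If $A$ is Zariski dense, then $\nabla^k\Rm(p,0)=0$ for every $k\ge0$.
\item[$(2)$] If $0\in A$, then $\Ric(p,0)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Use normal coordinates for $g(0)$ at $p$. By (\ref{geod}) we have $E_s=2s\,\Phi_s$, where $\Phi_s(V)$ is smooth in $(s,V)$ near $\{0\}\times\R^n$ and $\Phi_0$ is the identity. So on any fixed ball, $E_s$ is an embedding for small $s>0$, and
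\[
h_s:=\frac1{4s^2}E_s^*\,g(s^2)
\]
is a family of metrics that is smooth up to $s=0$, with $h_0$ the Euclidean metric $g_{\rm E}$.

On the image of this ball define $l$ by $l(E_s(V),s^2):=\cL(\gamma_V|_{[0,s]})/2s$, and put $S:=\Ric+\Hess l-g/2\tau$. The first variation formula gives $d\gamma_V/d\tau=\nabla l$, so that
\begin{equation}\label{dh}
\frac{\partial h}{\partial\tau}=\frac1{2\tau}E_s^*S .
\end{equation}
Along each $\gamma_V$ we also have the following identity, proved in the appendix:
\begin{equation}\label{ddj}
\frac d{d\tau}\Bigl(\tau^{3/2}\frac d{d\tau}\log\hat\jmath\Bigr)=-\tau^{3/2}|S|^2 .
\end{equation}
If $V\in A$, then $S=0$ on an initial piece of $\gamma_V$, and therefore
\begin{equation}\label{hE}
h_s(V)=g_{\rm E}\quad\text{for all small }s.
\end{equation}

(1) Equation (\ref{geod}) expresses $\gamma''$ as a polynomial in $\gamma'$ whose coefficients are smooth functions of $(\gamma,s)$. By repeated differentiation, every $s$-derivative of $E_s(V)$ at $s=0$ is a polynomial in $V$. The same follows for $\Phi_s$ and for $h_s$. By (\ref{hE}), the polynomials $\partial_s^kh_s|_{s=0}$, $k\ge1$, vanish on $A$, hence identically. Thus $h_s-g_{\rm E}=O(s^N)$ for every $N$, in every $C^k$-norm on the unit ball. It follows that
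\[
|\nabla^k\Rm|(E_s(0),s^2)=(2s)^{-2-k}\,|\nabla^k\Rm_{h_s}|(0)\to0\quad\text{as }s\to0,
\]
which proves (1).

(2) We have $E_s(0)=O(s^4)$. By (\ref{geod}), the field $Y(s):=(dE_s)_0(W)$ satisfies
\[
Y''=-4s\,\Ric(Y')+O(s^2)(|Y|+|Y'|),\qquad Y(0)=0,\quad Y'(0)=2W,
\]
where $\Ric$ is taken at $(p,0)$. Hence $Y=2sW-\frac43s^3\Ric(W)+O(s^4)$. Since $g(s^2)=g(0)+2s^2\Ric+O(s^4)$ at $E_s(0)$, we get $h_s(0)=g_{\rm E}+\frac23s^2\Ric+O(s^3)$. Now use (\ref{hE}).
\end{proof}

\subsection{Example}

On a Ricci-flat manifold, regarded as a static solution, $E_s(V)=\exp_p(2sV)$, and $\hat\jmath(V,s^2)$ is the Jacobian of $\exp_p$ at $2sV$. The set $\Omega$ consists of $0$ and the initial vectors of rays. For every base point, $\cV(g)$ equals the asymptotic volume ratio \cite[Lemma 2.1]{Y}.

\section{Preliminary results}

The results quoted from \cite{B1,B2,B3} hold for complete solutions with bounded curvature on compact time intervals, by \cite[Appendix A]{B4}.

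\subsection{The Nash entropy}

Let $K(\cdot,\tau)$ be the conjugate heat kernel based at $(p,0)$, and let $d\nu_\tau:=K\,d\mu_{g(\tau)}$, a probability measure. Perelman's Harnack inequality (\cite[Corollary 9.5]{P}, \cite{CTY}) gives
\begin{equation}\label{Kl}
K\ge(4\pi\tau)^{-n/2}e^{-\ell}.
\end{equation}
The Nash entropy
\[
\cN(\tau):=-\int_MK\log K\,d\mu_{g(\tau)}-\frac n2\log(4\pi e\tau)
\]
is scale invariant, continuous and non-increasing, and $\cN(0+)=0$.

\begin{lem}[{\cite[Theorems 10.2 and 6.1]{B1}}]\label{reg}
There are $\e_0,c_0>0$, depending only on $n$, such that $\cN(\e_0^{-2}r^2)\ge-\e_0$ implies
\[
|\Rm|\le r^{-2}\ \text{ on }B_{g(0)}(p,r)\times[0,r^2],\qquad\vol B_{g(0)}(p,r)\ge c_0r^n .
\]
In particular, an ancient flow with $\cN\ge-\e_0$ at all times is the Gaussian soliton.
\end{lem}

The last assertion holds because $\R^n$ is the only complete flat manifold with Euclidean volume growth. The constant $\e_0$ is fixed from now on.

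\subsection{Static limits}

Consider pointed flows $(M_i^n,g_i(\tau),p_i)$, $\tau\in[0,T_i)$, with $T_i\to\infty$; we allow $T_i=\infty$. Objects attached to the $i$-th flow carry the index $i$.

\begin{defi}\label{conv}
Let $(X^n,g_X,o)$ be a connected pointed Ricci-flat manifold, not necessarily complete. The flows {\it converge to} $(X,o)$ if there are an open neighborhood $B$ of $o$, an exhaustion of $X$ by open sets $X_i$, and embeddings $\phi_i:X_i\to M_i$ with $\phi_i(o)=p_i$, such that $\phi_i^*g_i(\tau)\to g_X$ smoothly on compact subsets of $(X\times(0,\infty))\cup(B\times[0,\infty))$.
\end{defi}

In this situation we always pass to a subsequence and identify $T_oX$ with $\R^n$ so that $(d\phi_i)_o$ tends to the identity. We write $\bar X$ for the metric completion of $X$, and $\rho(x)\in(0,\infty]$ for the distance from $x\in X$ to $\bar X\setminus X$.

\begin{thm}[Bamler]\label{static}
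Suppose that $\cN_i(1)\ge-\e_0$ and $R_{g_i}(p_i,0)\to0$. Then a subsequence converges to some $(X,o)$ with the following properties.
\begin{enumerate}
\item[$(1)$] $K_i(\phi_i(\cdot),1)$ converges locally smoothly to a function $K_\infty$ on $X$ with $\int_XK_\infty=1$, and
$\cN_i(1)\to-\int_XK_\infty\log K_\infty-\frac n2\log(4\pi e)$.
\item[$(2)$] $\vol\{x\in D;\ \rho(x)<r\}=O(r^q)$ as $r\to0$, for every bounded $D\subset X$ and every $q<4$.
\item[$(3)$] If $n=4$, the points of $\bar X\setminus X$ are isolated orbifold points with non-trivial local groups.
\end{enumerate}
\end{thm}

\begin{proof}
We explain how this is read off from Bamler's work. The evolution equation of $R$ gives $R\ge-\frac n{2(T_i-\tau)}$ and
\[
\int R\,d\nu^i_{\bar\tau}+2\int_0^{\bar\tau}\!\!\int|\Ric|^2d\nu^i_\tau\,d\tau=R_{g_i}(p_i,0).
\]
So both terms on the left tend to $0$ for each $\bar\tau$. By \cite{B2} a subsequence has an $\mathbb F$-limit. By \cite[Theorem 2.16 and Section 15.8]{B3}, this limit is static, and its model is a Ricci-flat singular space with singularities of codimension~$4$. Let $X$ be the regular part of the model. It is connected and of full measure, and the model is its completion \cite[Theorem 2.4]{B3}. The codimension bound is (2), and (3) is \cite[Theorem 2.46]{B3}.

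The convergence is smooth on the regular part \cite[Theorem 2.5]{B3}. This means that there are time-preserving embeddings $\psi_i$, defined on an exhaustion of $X\times(0,\infty)$, under which $g_i$, $\partial_\tau$ and $K_i$ converge. The Nash entropies converge by \cite[Theorem 2.10]{B3}.

By Lemma~\ref{reg}, the flows have bounded geometry on a parabolic neighborhood of $(p_i,0)$ of fixed size. Fix a small $\sigma>0$. The points $(p_i,\sigma)$ stay at bounded Wasserstein distance from $\nu^i_\sigma$ \cite[Proposition 9.5]{B1}, so they subconverge to a regular point $(o,\sigma)$ \cite[Section 9]{B2}. Let $\phi_i$ be $\psi_i(\cdot,\sigma)$, slightly perturbed so that $\phi_i(o)=p_i$. Since the vector fields $\partial_\tau$ converge, we may replace $\psi_i$ by $\phi_i\times{\rm id}$. Near $o$, Shi's estimates extend the convergence to $\tau=0$.
\end{proof}

\subsection{Flat manifolds with small singular set}

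The next lemma may be known to experts. We include a proof.

\begin{lem}\label{flat}
Let $X^n$ be a connected flat manifold such that $\vol\{x\in D;\rho(x)<r\}=o(r^2)$ for every bounded $D\subset X$. Then $X=U/\Gamma$, where $U\subset\R^n$ is open, $\mathcal H^{n-2}(\R^n\setminus U)=0$, and $\Gamma$ is a discrete group of isometries of $\R^n$ which preserves $U$ and acts freely on it.
\end{lem}

\begin{proof}
We may assume that $X$ is incomplete. Then $\rho$ is $1$-Lipschitz, and it tends to $0$ along any geodesic of finite length that cannot be continued. Each $\exp_x$ is a local isometry on its domain, which is open and star-shaped.

{\it Step 1. For almost every $(x,u,v)\in TX\oplus TX$, the map $\exp_x$ is defined on the whole span of $u$ and $v$.}

For $b\in\R^2$, let $\Psi_b(x,u,v)$ be the result of parallel transport along $\exp_x(t(b_1u+b_2v))$, $0\le t\le1$. Where it is defined, $\Psi_b$ is injective, with inverse $\Psi_{-b}$. It preserves volume, because in flat charts it is the shear $(x,u,v)\mapsto(x+b_1u+b_2v,u,v)$.

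Fix a compact set $C\subset X$ and $L>0$. Let $Q$ be the set of triples with $x\in C$ and $|u|,|v|\le\frac12$ at which $\Psi_b$ is undefined for some $|b|\le L$. It suffices to show that $Q$ is a null set. Given a triple in $Q$, let $b_*$ be such a $b$ of least norm. Then $|b_*|\ge\min_C\rho$. The map $b\mapsto\exp_x(b_1u+b_2v)$ is $1$-Lipschitz on the disc $|b|<|b_*|$, and $\rho\to0$ along the radius to $b_*$. For $r<\frac12\min_C\rho$, the disc contains a point $b\in r\mathbb Z^2$ with $|b-b_*|<2r$. So $\rho<2r$ at the foot point of $\Psi_b(x,u,v)$. If $D$ denotes the $L$-neighborhood of $C$, we obtain
\[
\vol Q\le C(n)\Bigl(\frac{2L}r+1\Bigr)^2\,\vol\{x\in D;\ \rho(x)<2r\}\to0\quad\text{as }r\to0 .
\]

{\it Step 2. The developing map $\dev:\tilde X\to\R^n$ of the universal cover preserves distances.}

Say that two points of $\tilde X$ {\it see} each other if a geodesic joins them. Since $\dev\circ\exp_x$ is the restriction of an affine isometry, $\exp_x$ is injective and preserves volume. Step 1 lifts to $\tilde X$. Hence the triples $(x,y,z)$ such that $x$ sees $y$ and $z$, but $y$ does not see $z$, form a null set.

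Any two points of $\tilde X$ can be joined by a chain of small open balls $B_0,\dots,B_N$ such that every point of $B_k$ sees every point of $B_{k+1}$. Suppose that almost every pair in $B_0\times B_k$ see each other. Considering triples in $B_k\times B_0\times B_{k+1}$, we get the same for $B_0\times B_{k+1}$. By induction, the pairs that see each other are dense in $\tilde X\times\tilde X$. For these pairs $d(y,z)=|\dev(y)-\dev(z)|$, and by continuity this holds for all pairs.

{\it Step 3.} Identify $\tilde X$ with $U:=\dev(\tilde X)$, and let $Z:=\R^n\setminus U$. The deck transformations extend to isometries of $\R^n$. They form a discrete group $\Gamma$, because they act freely and properly discontinuously on the open set $U$. By Step 1, almost every line through a suitable point lies in $U$, so $Z$ is a null set.

Let $\pi:U\to X$ be the projection. The segment from $x\in U$ to a nearest point of $Z$ projects to a geodesic that cannot be continued, so $\rho(\pi(x))\le{\rm dist}(x,Z)$. On a bounded subset of $U$, the map $\pi$ has bounded image and bounded multiplicity. Thus the $r$-neighborhood of $Z$ has volume $o(r^2)$ in every ball, and $\mathcal H^{n-2}(Z)=0$.
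\end{proof}

\subsection{$\cL$-geodesics under convergence}

\begin{lem}\label{rays}
Suppose that the flows converge to $(X,o)$.
\begin{enumerate}
\item[$(1)$] $\limsup_i\ell_i(\phi_i(x),1)\le d_X(o,x)^2/4$ for all $x\in X$.
\item[$(2)$] Suppose that $V_i\in\Omega_i$ and $V_i\to V$ along a subsequence, and that $c(s):=\exp_o(2sV)$ is defined on $[0,\bar s]$. Then $c$ minimizes length in $X$, and $j_i(V_i,\bar s^2)$ tends to the Jacobian of $\exp_o$ at $2\bar sV$.
\item[$(3)$] Suppose that $X=U/\Gamma$ as in Lemma~$\ref{flat}$, with $\pi(0)=o$ and $d\pi_0$ the identity. Let $\alpha\in\Gamma\setminus\{1\}$. Then the half-space $H:=\{V;\langle V,\alpha(0)\rangle>0\}$ contains an open cone $C$ of full measure in $H$ such that each compact subset of $C$ is disjoint from $\Omega_i$ for all large $i$. In particular, $m(\Omega_i\cap H)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_i:[0,\bar s]\to X$ be curves starting at $o$ that converge in $C^1$ to a curve $c$. Their graphs eventually lie in a fixed compact subset of the region of convergence, so
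\begin{equation}\label{energy}
\cL(\phi_i\circ c_i)\to\frac12\int_0^{\bar s}|c'|^2ds .
\end{equation}
This gives (1).

In (2), the solutions of (\ref{geod}) and of its linearization depend continuously on the data. So $\phi_i^{-1}\circ\gamma_{V_i}\to c$ in $C^1$, and $j_i(V_i,\bar s^2)=\hat\jmath_i(V_i,\bar s^2)$ converges as claimed. If a shorter curve had the same endpoints as $c$, we could give it constant speed, move its endpoint slightly and map it to $M_i$. By (\ref{energy}), this would contradict the minimality of $\gamma_{V_i}$ for large $i$.

For (3), put $a:=\alpha(0)$. Then $a\ne0$, since the action on $U$ is free. The set
\[
O:=\{y\in\R^n;\ |y-a|<|y|,\ [0,y]\cup[a,y]\subset U\}
\]
is open. It has full measure in $\{y;\,2\langle y,a\rangle>|a|^2\}$, because $\mathcal H^{n-2}(\R^n\setminus U)=0$. Hence $C:=\bigcup_{t>0}tO$ is an open cone of full measure in $H$. For $y\in O$, the geodesics $\pi([0,y])$ and $\pi([a,y])$ have the same endpoints, and the second is shorter. By (2), no point of $C$ is a subsequential limit of vectors $V_i\in\Omega_i$.
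\end{proof}

\section{Proof of the main theorem}

Suppose that $T_i\to\infty$ and $\cN_i(1)=-\e_0$. Pull the flows back by the exponential maps of $g_i(0)$ at $p_i$. By Lemma~\ref{reg} and Shi's estimates, a subsequence converges smoothly on a neighborhood of $(0,0)$ in $\R^n\times[0,\infty)$. We call such a subsequence {\it normalized}. We denote by $A_\infty$ the set of $V\in\R^n$ for which there are vectors $V_i$ with $V_i\to V$ and $j_i(V_i)\to1$ along some further subsequence.

\begin{lem}\label{key}
The following hold for a normalized sequence.
\begin{enumerate}
\item[$(1)$] If $A_\infty$ is Zariski dense, then $|\nabla^k\Rm|(p_i,0)\to0$ for every $k$. If $0\in A_\infty$, then $R(p_i,0)\to0$.
\item[$(2)$] If $R(p_i,0)\to0$, then the limit $X$ in Theorem~$\ref{static}$ is not an open set $U\subset\R^n$ with $\mathcal H^{n-2}(\R^n\setminus U)=0$.
\item[$(3)$] If $|\nabla^k\Rm|(p_i,0)\to0$ for every $k$, then the conclusion of Lemma~$\ref{rays}(3)$ holds for a subsequence and some half-space $H$.
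\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V\in A_\infty$. For large $i$ in the corresponding subsequence, $V_i\in\Omega_i$, and so $j_i(V_i)\le\hat\jmath_i(V_i,\tau)\le1$. Hence $\hat\jmath(V,\tau)=1$ on the local limit for all small $\tau$, and Lemma~\ref{taylor} applies.

(2) Suppose that $X=U$ and $o=0$. For almost every $y$ the segment $[0,y]$ lies in $U$. Then (\ref{Kl}) and Lemma~\ref{rays}(1) give $K_\infty(y)\ge(4\pi)^{-n/2}e^{-|y|^2/4}$. Both sides have integral $1$, so they are equal. Theorem~\ref{static}(1) now gives $\cN_i(1)\to0$, whereas $\cN_i(1)=-\e_0$.

(3) Theorem~\ref{static} applies, and the curvature of $X$ vanishes to infinite order at $o$. A Ricci-flat metric is real analytic~\cite{DK} and $X$ is connected, so $X$ is flat. By Lemma~\ref{flat}, $X=U/\Gamma$. By (2), $\Gamma$ is non-trivial. After a Euclidean change of coordinates we may apply Lemma~\ref{rays}(3).
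\end{proof}

We deduce Theorems~\ref{main} and \ref{half} from a statement on finite time intervals. Combined with Lemma~\ref{reg}, it is an $\e$-regularity theorem: it bounds the curvature by a multiple of $T^{-1}$ on a parabolic neighborhood of $(p,0)$ of size comparable to $\sqrt T$.

\begin{prop}\label{finite}
Let $A\subset\R^n$ be admissible and $\delta>0$. There exist a finite set $F\subset A$ and $\e\in(0,1)$ such that $\cN(\e T)>-\e_0$ for every $n$-dimensional pointed flow on $[0,T)$, $T<\infty$, which satisfies one of the following:
\begin{enumerate}
\item[{\rm(i)}] every point of $F$ lies within distance $\e$ of $G(\e)$;
\item[{\rm(ii)}] $m(G(\e))\ge\delta$, and $m(\Omega\cap H)\ge\delta$ for every half-space $H$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a countable dense subset $A'=\{W_1,W_2,\dots\}$ of $A$. It is again admissible. If the proposition fails, then for each $i\ge2$ there is a counterexample with $F=\{W_1,\dots,W_i\}$ and $\e=1/i$. By continuity, $\cN_i(\tau_i)=-\e_0$ for some $\tau_i\in(0,T_i/i]$. Rescale so that $\tau_i=1$. Then $T_i\ge i$. We pass to a normalized subsequence in which all flows satisfy (i), or all satisfy (ii).

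In case (i), for each $W\in A'$ there are $V_i\in G_i(1/i)\subset\Omega_i$ with $V_i\to W$ along the whole sequence. So $A'\subset A_\infty$. Lemma~\ref{key}(1) and (3) provide a subsequence and a non-empty open cone $C$ whose compact subsets are eventually disjoint from $\Omega_i$. This is impossible, because $A'$ meets $C$.

In case (ii), $A_\infty$ contains every vector that belongs to infinitely many of the sets $G_i(1/i)$. These vectors form a set of measure at least $\delta$, so $A_\infty$ is Zariski dense. By Lemma~\ref{key}(1) and (3), $m(\Omega_i\cap H)\to0$ for some half-space $H$ along a subsequence. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{main}$ and $\ref{half}$]
Take $F$ and $\e$ from Proposition~\ref{finite}. If we restrict the ancient flow to $[0,T)$, then $j$ and $\Omega$ can only increase. In view of (\ref{OmegaH}), the proposition therefore applies for every finite $T$. Hence $\cN>-\e_0$ at all times, and the flow is the Gaussian soliton by Lemma~\ref{reg}.
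\end{proof}

\begin{proof}[Proof of Theorem~$\ref{jet}$]
By Lemma~\ref{reg}, it is enough to find $d$ and $\e$ for which the hypotheses imply
\begin{equation}\label{Njet}
\cN(\e_0^{-2}r^2)>-\e_0 .
\end{equation}
Otherwise there are counterexamples with $r=1$, $d=i$ and $\e=1/i$. For these, $\cN_i(\tau_i)=-\e_0$ with $\tau_i\le\e_0^{-2}$. Rescaling to $\tau_i=1$ multiplies $|\nabla^k\Rm|$ by at most $\e_0^{-2-k}$. So Lemma~\ref{key}(3) applies to a normalized subsequence. It contradicts (\ref{OmegaH}).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{four}$]
After taking a product with $\R^{4-n}$, we may assume $n=4$. Suppose that there are non-Gaussian counterexamples with $\e=1/i$. By Lemma~\ref{reg}, they can be rescaled so that a subsequence is normalized. Then $0\in A_\infty$. By Lemma~\ref{key}(1) and Theorem~\ref{static}, a subsequence converges to some $(X,o)$.

We claim that $X$ is complete. If not, take points $x_k\in X$ at distance $r_k\to0$ from an orbifold point of $\bar X$. The manifolds $(X,r_k^{-2}g_X,x_k)$ subconverge smoothly to $(\R^4\setminus\{0\})/\Gamma$, with $\Gamma$ non-trivial. If $i=i(k)$ is large enough, then the flows $r_k^{-2}g_i(1+r_k^2\tau)$, based at $\phi_i(x_k)$, converge to the same manifold in the sense of Definition~\ref{conv}. By \cite[Lemma 3.1]{Y}, the asymptotic reduced volume does not depend on the point of $M$, and it does not decrease when the base time is moved to a larger $\tau$. So it is at least $\frac12+\delta$ for these flows. Now (\ref{OmegaH}) contradicts Lemma~\ref{rays}(3).

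Since $X$ is complete, Lemma~\ref{rays}(2) gives $\limsup_ij_i(V)\le j_X(V,\tau)$ for each $\tau$ and almost every $V$. By Fatou's lemma, the asymptotic volume ratio of $X$ is at least $\frac12+\delta$. A complete Ricci-flat four-manifold with asymptotic volume ratio greater than $\frac12$ is $\R^4$ \cite[Proposition 3.7]{HM}. This contradicts Lemma~\ref{key}(2).
\end{proof}

It remains to show that the half-space condition is optimal.

\begin{prop}\label{EH}
Let $n\ge4$, and let $M$ be the product of the Eguchi--Hanson space {\rm\cite{EH}} with $\R^{n-4}$. Then $\cV=\frac12$. There are base points $p_i$ and a half-space $H$ such that $j_i$ converges in $L^1(m)$ to the indicator function of $\R^n\setminus H$.
\end{prop}

\begin{proof}
The manifold $M$ is Ricci-flat, with bounded curvature and asymptotic volume ratio $\frac12$. Let $p_i=(q_i,0)$, where $q_i$ has distance $r_i\to\infty$ from a fixed point. The rescalings $(M,r_i^{-2}g,p_i)$ subconverge to the flat manifold $((\R^4\setminus\{0\})/\pm1)\times\R^{n-4}$. Lemma~\ref{rays}(3) gives a half-space $H$ with $\int_Hj_i\,dm\to0$. By (\ref{mean}),
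\[
\int_{\R^n\setminus H}(1-j_i)\,dm=\int_Hj_i\,dm\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{iff}$]
Assume (2). The space of half-spaces is compact and $m(A\cap H)$ is continuous on it, so $m(A\cap H)\ge2\delta$ for some $\delta>0$ and all $H$. Let $\e'$ be the constant of Theorem~\ref{half} for this $\delta$. If $\int_A(1-j)\,dm<\delta\e'$, then $m(A\setminus G(\e'))<\delta$. Hence $m(G(\e')\cap H)\ge\delta$ for all $H$, and Theorem~\ref{half} applies. This proves (1).

If (2) fails, then $m(A\cap H)=0$ for some $H$. By rotating the identifications $T_{p_i}M=\R^n$, we may assume that $H$ is the half-space of Proposition~\ref{EH}. Then $\int_Aj_i\,dm\to m(A)$, so (1) fails.
\end{proof}

\section{Gap theorems for Ricci-flat manifolds and gradient shrinkers}

\subsection{Ricci-flat manifolds}

When the curvature is bounded, Corollary~\ref{anderson} follows from Theorem~\ref{main} and Section~2.3. In general we use the structure theory of Einstein manifolds in place of Theorem~\ref{static}.

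\begin{proof}[Proof of Corollary~$\ref{anderson}$]
Let $\{v_k\}$ be dense in the unit sphere, and suppose that there are non-Euclidean counterexamples $(M_i,g_i,p_i)$ with $N=i$ and $\e=1/i$. Fix a small $\eta=\eta(n)>0$. By Anderson's gap lemma we can rescale so that $\vol B(p_i,1)=(1-\eta)\omega_n$, where $\omega_n$ is the volume of the Euclidean unit ball. By his $\e$-regularity theorem~\cite{A}, the geometry is then bounded on a ball of fixed size about $p_i$.

Let $X$ be the regular part of a pointed Gromov--Hausdorff sublimit. It contains the limit point $o$, and the convergence is smooth on it. It is connected~\cite{CC} and satisfies the estimate in Theorem~\ref{static}(2) by~\cite{CN}. The Jacobian of $\exp_o$ equals $1$ near $0$. By Lemma~\ref{taylor}(1) and analyticity, $X$ is flat, so $X=U/\Gamma$ by Lemma~\ref{flat}.

If $\Gamma$ were trivial, the smooth convergence would give $\vol B(p_i,1)\to\omega_n$. So $\Gamma$ is non-trivial. Lemma~\ref{rays}(3), whose proof uses no curvature bound, now shows that some $v_k$ is not the direction of a ray for large $i$. This is a contradiction.
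\end{proof}

\subsection{Shrinking Ricci solitons}

\begin{proof}[Proof of Corollary~$\ref{shrinker}$]
Suppose that there are non-Gaussian counterexamples $(M_i,g_i,f_i)$ with $d=i$ and $\e=1/i$, and let $p_i$ be the critical points. Each soliton generates an ancient flow with $g_i(0)=g_i$. Its asymptotic reduced volume is at least $\int(4\pi)^{-n/2}e^{-f_i}d\mu_{g_i}$ by \cite[(5.1)]{Y}, hence at least $\frac12+\delta$.

For each fixed $r$, inequality (\ref{Njet}) therefore holds for large $i$. By Lemma~\ref{reg}, the manifolds $(M_i,g_i,p_i)$ converge smoothly to $\R^n$. Since $R\ge0$, we have $|\nabla f_i|^2\le f_i$, and $f_i(p_i)=R(p_i)\to0$. Hence
\[
f_i\le\Bigl(\tfrac12d(p_i,\cdot)+\sqrt{f_i(p_i)}\Bigr)^2\quad\text{and}\quad\liminf_{i\to\infty}\int(4\pi)^{-n/2}e^{-f_i}d\mu_{g_i}\ge1 .
\]
By \cite[Corollary 1.1]{Y}, a soliton for which this integral exceeds $1-\e_n$ is Gaussian. This is a contradiction.
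\end{proof}

\section{Concluding remarks}

\begin{rem}
(1) For $n\ge4$, Proposition~\ref{EH} shows that the set $F$ in Theorem~\ref{main} must meet every half-space. So it has at least $n+1$ elements.

(2) The same example shows that Theorem~\ref{jet} fails for $\cV=\frac12$. At distance $r$ from the central sphere of the Eguchi--Hanson space we have $|\nabla^k\Rm|=O(r^{-6-k})$, but the ball of radius $2r$ contains that sphere when $r$ is large.

(3) B\"ohm's Ricci-flat metric on $\R^3\times S^2$ \cite{Bo} is asymptotic to the cone over $S^2\times S^2$. It has $\cV=\frac23$ and $j(0)=1$. Its products with Euclidean spaces show that Theorem~\ref{four} fails for $n\ge5$.
\end{rem}

\begin{rem}\label{curv}
Yokota assumes only that the Ricci curvature is bounded below on compact time intervals. For his theorem this makes no difference. If such a solution is non-flat and has $\cV>0$, then the point-picking argument of \cite[Section 4]{Y} produces a non-flat ancient flow with bounded curvature whose asymptotic reduced volume is no smaller. Our hypotheses are tied to one base point, so that reduction is not available here. We do not know whether Theorems~\ref{main} and \ref{half} hold without bounded curvature on compact time intervals.
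\end{rem}

\begin{rem}
The constants $\e$ and $d$ and the size of $F$ come from compactness arguments, and we have no explicit bounds for them. Nor do we determine the best constant $\e_n$ in Yokota's original statement. The round sphere gives an upper bound for it, which tends to $1-\sqrt{2/e}$ as $n\to\infty$ \cite[Remark 6.2]{Y}. Theorem~\ref{half} shows that, for a non-flat ancient flow with $\cV\ge\frac12+\delta$, the ratio $j$ stays uniformly below $1$ outside a set of measure $\delta$.
\end{rem}

\appendix
\section{Appendix}

We verify (\ref{ddj}), a known form of Perelman's monotonicity (compare~\cite{T}). Let $D:=\partial_\tau+\nabla l\cdot\nabla$ be the derivative along the $\cL$-geodesics. The definition of $l$ gives
\[
Dl=\frac12\bigl(|\nabla l|^2+R\bigr)-\frac l{2\tau},\qquad\text{that is,}\qquad2\partial_\tau l=-|\nabla l|^2+R-\frac l\tau .
\]
Put $P:=2\Delta l-|\nabla l|^2+R$ and $w:=\tau P+l-n$. Since $D\log J=\Delta l+R$, we have $D\log\hat\jmath=w/2\tau$.

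The Bochner formula and the flow equation give
\begin{align*}
D\Delta l&=-|\Hess l|^2-2\langle\Ric,\Hess l\rangle-\Ric(\nabla l,\nabla l)+\frac12\Delta R-\frac{\Delta l}{2\tau},\\
D|\nabla l|^2&=-2\,\Ric(\nabla l,\nabla l)+\langle\nabla R,\nabla l\rangle-\frac{|\nabla l|^2}\tau,\\
DR&=-\Delta R-2|\Ric|^2+\langle\nabla R,\nabla l\rangle .
\end{align*}
Hence $DP=-2|\Ric+\Hess l|^2+(|\nabla l|^2-\Delta l)/\tau$, and
\[
Dw+\frac w{2\tau}=-2\tau|\Ric+\Hess l|^2+2(R+\Delta l)-\frac n{2\tau}=-2\tau|S|^2 .
\]
Multiplying by $\sqrt\tau/2$ yields (\ref{ddj}).

\end{document}
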